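\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Canonical decompositions of Dehn fillings without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the canonical decomposition of every long Dehn filling on one cusp of an arbitrary hyperbolic three--manifold with at least two cusps. Gu\'eritaud and Schleimer did so under two genericity assumptions; we remove both. The filling tube carries one block of cells for each partial quotient of the slope, and the number of edges is comparable to the sum of the partial quotients. Examples show that the blocks depend on irrational parameters in general, and that even under the genericity assumptions there is no universal bound on the number of exceptional slopes.
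\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete oriented hyperbolic $3$--manifold of finite volume, with cusps $c_1,\dots,c_k$ and disjoint closed horoball neighborhoods $H_1,\dots,H_k$. Lift these to $\HH^3$. For each point of $\HH^3$, the centers of the nearest horoballs span an ideal polyhedron of dimension at most $3$. These polyhedra project to the cells of the \emph{canonical decomposition} $\D$ of Epstein and Penner \cite{EP}. The points with several nearest horoballs form the \emph{Voronoi complex}, which is dual to $\D$.

Suppose that $k\geq 2$ and that $H_k$ is small enough, given the other $H_i$. Let $M_s$ be the Dehn filling of $c_k$ along a slope $s$. Give the surviving cusp neighborhoods their old volumes, and let $\D_s$ be the resulting canonical decomposition. ``For long $s$'' will mean for all but finitely many $s$. Gu\'eritaud and Schleimer \cite[Theorem 1]{GS} found $\D_s$ for long $s$, assuming that
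\begin{enumerate}[(I)]
\item all $3$--cells of $\D$ are tetrahedra;
\item there is only one shortest path from $H_k$ to $H_1\cup\dots\cup H_{k-1}$.
\end{enumerate}
In that case two tetrahedra of $\D$ reach $c_k$, and one gets $\D_s$ by trading them for a layered solid torus built from the continued fraction of $s$. They left two problems open. The first is to predict $\D_s$ without (I--II). The second is to estimate the number of slopes for which their conclusion fails; they suggested that it might have no universal bound. We treat the first problem for all $M$ and all long $s$, and we confirm their suggestion.

We need some notation. Put a lift of $c_k$ at infinity in the upper half--space, and let $\Lambda\subset\CC$ be its lattice of translations. Let $P\subset\CC$ be the set of centers of the largest horoballs above $H_1,\dots,H_{k-1}$. The number $n$ of $\Lambda$--orbits in $P$ is the number of shortest paths, so (II) says that $n=1$. Let $\D^\circ$ be the set of cells of $\D$ with no vertex in $c_k$.

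The slope $s\in\Lambda$ points into one of the six corners at $0$ of a Delaunay triangulation of $\Lambda$. (If $\Lambda$ is rectangular, use the diagonal lying in the quadrant of $s$.) This corner is acute. Name its sides $e_0,e_1$ so that $s=pe_0+qe_1$ with $0<p<q$, and put
$$q/p=[a_1,\dots,a_r],\qquad e_{i+1}=e_{i-1}+a_ie_i,\qquad N=a_1+\dots+a_r .$$
Thus $e_{r+1}=s$. Thurston's Dehn surgery theorem provides a small complex parameter $u=u(s)$ and an additive map $h\colon\Lambda\to\CC$, recording complex translation lengths in $M_s$, with $h(s)=2\pi\ii$. Write
$$L=h(\Lambda),\qquad h(e_i)=\pm z_i+\ii\theta_i\quad(z_i\geq0),\qquad t_i=(z_i/\theta_{i+1})^2\quad(0<i<r),$$
and set $t_0=\infty$, $t_r=0$. The $t_i$ are decreasing.

Let $U_s$ be the tube around the core geodesic of $M_s$ that has the same volume as $H_k$, and let $\tau_s$ be the hyperbolic tangent of its radius. A $3$--cell of $\D_s$ is \emph{inner} if its dual vertex lies in $U_s$, and \emph{outer} otherwise. Finally, define
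$$f_\tau(z+\ii\theta)=\cosh z-\tau\cos\theta .$$

\begin{theorem}\label{thm:main}
Let $M$ be as above, with no genericity assumption. There are holomorphic functions $y_1,\dots,y_n$ and positive real--analytic functions $\rho_1,\dots,\rho_n$, defined near $u=0$ and independent of $s$, and constants $K,C$ depending only on the shape of $\Lambda$, such that the following hold for long $s$.
\begin{enumerate}[\upshape(1)]
\item Each outer cell is spanned by the deformed positions of some vertices of a single cell of $\D^\circ$, and each tetrahedron of $\D^\circ$ gives an outer cell. Which outer cells occur, and with which faces, is decided by the signs at $u(s)$ of finitely many fixed real--analytic functions. There is a finite set of directions such that, on any closed arc of directions avoiding it, all long slopes have the same outer cells.
\item Let $Y=\bigcup_j\,(y_j(u)+L)$, and let $\rho(y)=\rho_j(u)$ on the $j$--th coset. For $x\in\CC$ and $0\leq\tau\leq\tau_s$, let $Y(x,\tau)$ be the set of $y\in Y$ that minimize $\rho(y)f_\tau(y-x)$. The inner cells are exactly the $3$--dimensional ideal polyhedra with vertex sets $\exp Y(x,\tau)$, taken modulo multiplication by $\exp L$.
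\item Call the inner cells with $t_i\leq\tau<t_{i-1}$ the $i$--th \emph{block}. For such $\tau$, the set $Y(x,\tau)$ lies, modulo $2\pi\ii$, in $x+R_i$, where
$$R_i=\{z+\ii\theta:\ |z|\leq Kz_{i-1},\ |\theta|\leq K\theta_{i+1}\}.$$
The $i$--th block is determined by the $n$ weighted sets $Y\cap(y_j+2R_i)$, each of which has at most $Cna_i$ points.
\item The number of edges of $\D_s$ lies between $cN$ and $Cn^2N$, where $c>0$ is a universal constant.
\end{enumerate}
\end{theorem}

The functions $y_j,\rho_j$ are read off from the centers and diameters of the $n$ largest horoballs; see (\ref{eq:data}). In many cases they drop out, and only the continued fraction remains.

\begin{theorem}\label{thm:farey}
Suppose that the $n$ shortest paths are permuted transitively by isometries of $M$ that preserve $H_1\cup\dots\cup H_{k-1}$ and act on $\partial H_k$ by translations. (This is no condition if $n=1$.) Then $P$ is a coset of a lattice $\Lambda'\supset\Lambda$. Write $s=ds'$ with $s'$ primitive in $\Lambda'$. For long $s$, the inner cells of $\D_s$ are:
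\begin{itemize}
\item $n$ tetrahedra for each Farey edge crossed on the way from the Delaunay triangle of $\Lambda'$ to $s'$, the last edge being omitted if $d=1$;
\item if $d\geq2$, also $n/d$ antiprisms with $2d$ vertices, along the core;
\item if $\Lambda'$ is rectangular, possibly $n$ more tetrahedra, which are deformations of the rectangles.
\end{itemize}
The tetrahedra of a Farey edge $\{\alpha,\beta\}$ are spanned by the parallelograms of $P$ with sides $\alpha,\beta$.
\end{theorem}

For $n=1$ the first item is the layered solid torus of \cite{GS}, with its $N-1$ tetrahedra. So (II) alone puts that solid torus in $\D_s$, and adding (I) recovers \cite[Theorem 1]{GS}. Theorem \ref{thm:farey} also shows that the factor $n^2$ in Theorem \ref{thm:main} is needed: if $\Lambda$ and $\Lambda'$ have bases $(e,e')$ and $(e,e'/n)$, then $s=e+je'$ has $N=j+O(1)$ and gives $n^2j+O(1)$ tetrahedra.

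One might hope for a universal bound on the number of exceptional slopes, or for a rule that reads the Farey path one step at a time with finite memory, as in the generic case. Neither exists.

\begin{theorem}\label{thm:examples}
\begin{enumerate}[\upshape(a)]
\item There is a three--cusped manifold with the following property. For each $J$ one can choose the $H_i$ so that \emph{(I--II)} hold and, for at least $J$ slopes $s$, the decomposition $\D_s$ has more $3$--cells than the triangulation predicted by \cite[Theorem 1]{GS}.
\item There are a manifold, a choice of the $H_i$, and a basis $(e,e')$ of $\Lambda$ such that, for $s=e+je'$ and $j\to\infty$, the number of edges of $\D_s$ joining $c_1$ to $c_2$ is $(\sqrt5-2)j+o(j)$.
\end{enumerate}
\end{theorem}

In (b) the Farey path turns the same way at every step, so a rule with finite memory would produce a rational growth rate. We should also say what is not done here. The threshold for ``long'' is not made effective. Outside Theorem \ref{thm:farey} and Remark \ref{rem:gap}, a block is given by a finite computation and not by a closed formula. The example in (a) varies the cusp volumes, and we do not decide whether a universal bound holds when $k=2$.

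The Ford domain of a cyclic loxodromic group was described by J{\o}rgensen \cite{Jo} and by Drumm and Poritz \cite{DP}. The dual triangulation, a layered solid torus in the sense of Jaco and Rubinstein \cite{JR}, was obtained in \cite{GS} from angle structures; the last section of that paper sketches the version with antiprisms. Gu\'eritaud treated the spherical analogue in \cite{G1}, and the deformations of solid tori with several ideal vertices in \cite{G2}. Non--generic fillings were handled for the Whitehead link in \cite{GS}, and for the Borromean rings and two related links by Ham \cite{Ham}. Those results use symmetry, and they cover short slopes too. Ge \cite{Ge} has recently announced that every cusped manifold has a geometric triangulation, which is a different question from identifying the canonical one.

Our method uses no angle structures. We slice the Voronoi complex by tubes around the core, which leaves a planar problem about empty ovals of varying eccentricity. This is modelled on Hermite's approach to continued fractions by a family of ellipses \cite{He}. The lower bound in Theorem \ref{thm:main}(4) rests on a theorem of Lackenby and Purcell \cite{LP}.

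The paper is organized as follows. Section \ref{sec:ovals} introduces the ovals, and Section \ref{sec:farey} applies them to a single orbit of horoballs. Theorems \ref{thm:main} and \ref{thm:farey} are proved in Section \ref{sec:filling}, which ends with the case of several filled cusps. Theorem \ref{thm:examples} is proved in Section \ref{sec:examples}.

\section{Horoballs around a geodesic}\label{sec:ovals}

In this section we express distances to horoballs in coordinates adapted to the geodesic $0\infty$, called the \emph{axis}. We write $z_v,\theta_v$ for the real and imaginary parts of $v\in\CC$.

\subsection{Cylindrical coordinates}
The signed distance from the point at height $t$ above $w$ to the horoball with center $w'$ and Euclidean diameter $\delta$ is
\begin{equation}\label{eq:dist}
\log\frac{|w-w'|^2+t^2}{t\delta}.
\end{equation}
For $x\in\CC$ and $0\leq\tau<1$, let $(x,\tau)$ denote the point at height $\sqrt{1-\tau^2}\,|e^x|$ above $\tau e^x$. Then $\tau$ is the hyperbolic tangent of its distance to the axis. Define the \emph{weight} of the horoball with center $e^y$ and diameter $\delta$ to be $\rho=|e^y|/\delta$. By (\ref{eq:dist}), its distance from $(x,\tau)$ is
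\begin{equation}\label{eq:cost}
\log\frac{2\rho\, f_\tau(y-x)}{\sqrt{1-\tau^2}}.
\end{equation}
So the nearest horoballs are those that minimize $\rho f_\tau(y-x)$. A loxodromy along the axis translates $x$ and $y$, and preserves $\tau$ and $\rho$.

\subsection{Ovals}
Let $0<\tau<1$. If $\kappa>1+\tau$, the set $\{f_\tau\leq\kappa\}$ is a band around the line $z=0$. Otherwise it breaks into convex pieces.

\begin{lemma}\label{lem:oval}
If $1-\tau<\kappa\leq1+\tau$, the \emph{oval} $O=\{y:|\theta_y|\leq\pi,\ f_\tau(y)\leq\kappa\}$ is strictly convex. Suppose that $v,v+\alpha,v+\beta,v+\alpha+\beta$ are the vertices of a parallelogram inscribed in $\partial O$. Then the parallelogram is centered at $0$, the oval contains no other point of $v+\ZZ\alpha+\ZZ\beta$, and
\begin{equation}\label{eq:par}
\sinh\frac{z_\alpha}2\,\sinh\frac{z_\beta}2+\tau\sin\frac{\theta_\alpha}2\,\sin\frac{\theta_\beta}2=0 .
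\end{equation}
\end{lemma}

\begin{proof}
The oval is given by $|z|\leq\operatorname{arccosh}g(\theta)$, where $g=\kappa+\tau\cos\theta$. Where $g>1$, the second derivative of $\operatorname{arccosh}g$ has the sign of
$$-\tau\cos\theta\,(g^2-1)-g\tau^2\sin^2\theta .$$
This is negative if $\cos\theta\geq0$. If $\cos\theta=-b<0$, then $g-1\leq\tau(1-b)$, so the expression is at most $\tau^2(1-b)(b-g)<0$. Hence $O$ is strictly convex.

In a strictly convex set symmetric about $0$, two distinct parallel chords of equal length are exchanged by the symmetry. So the parallelogram is centered at $0$. The equation $f_\tau(\frac{\alpha+\beta}2)=f_\tau(\frac{\alpha-\beta}2)$ is (\ref{eq:par}). A further lattice point in $O$ would either be collinear with a side, or place a vertex in the interior of a triangle contained in $O$. Both are impossible.
\end{proof}

\section{Farey combinatorics of a single orbit}\label{sec:farey}

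Let $L\subset\CC$ be a lattice containing $2\pi\ii$, and let $m=2\pi\ii/d$ be primitive in $L$. We place horoballs of equal weight at the points of $\exp L$ and find the vertices of their Voronoi complex. The answer is essentially that of \cite{Jo,DP,GS}. We give a short proof, since we need to know where each vertex lies.

\subsection{Admissible pairs}
\begin{definition}
A basis $(\alpha,\beta)$ of $L$ is \emph{admissible} if $z_\alpha>0>z_\beta$ and $\theta_\alpha,\theta_\beta>0$. We then put
$$\tau(\alpha,\beta)=\mu(\alpha)\mu(\beta),\qquad\text{where}\quad \mu(v)=\frac{\sinh(|z_v|/2)}{\sin(\theta_v/2)}\geq\frac{|z_v|}{\theta_v}.$$
\end{definition}

Assume that an admissible pair exists. For any such pair, $m=p\alpha+q\beta$ with coprime $p,q\geq1$. Call the pair \emph{final} if $p=q=1$. Otherwise it has an admissible \emph{successor}, namely $(\alpha+\beta,\beta)$ if $p<q$ and $(\alpha,\alpha+\beta)$ if $p>q$.

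Let $\ell$ be the least positive real part of an element of $L$. In a final pair, $z_\alpha=\ell$ and $0<\theta_\alpha<2\pi/d$. Hence the final pair is unique, and
\begin{equation}\label{eq:notreal}
\ell\notin L.
\end{equation}
A pair has at most one predecessor, found by subtracting the vector with smaller $\theta$ from the other. So the admissible pairs form a chain: they are consecutive Farey edges on a path leading to $m$.

\begin{lemma}\label{lem:mono}
The number $\tau(\alpha,\beta)$ strictly decreases along the chain.
\end{lemma}

\begin{proof}
By symmetry suppose $p<q$. Put $A=z_\alpha$, $B=-z_\beta$ and $\varepsilon=2\pi-\theta_\alpha-\theta_\beta$. From $pA=qB$ and $p\theta_\alpha+q\theta_\beta\leq2\pi$ we get
\begin{equation}\label{eq:eps}
0<A-B\leq(q-1)B,\qquad \varepsilon\geq(q-1)\theta_\beta .
\end{equation}
Since $\sinh t/t$ increases and $\sin t/t$ decreases on $(0,\pi)$,
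$$\frac{\sinh\frac{A-B}2}{\sinh\frac A2}\leq\frac{A-B}{A}\leq\frac{q-1}q\leq\frac{\varepsilon}{\varepsilon+\theta_\beta}<\frac{\sin\frac\varepsilon2}{\sin\frac{\varepsilon+\theta_\beta}2}=\frac{\sin\frac{\theta_\alpha+\theta_\beta}2}{\sin\frac{\theta_\alpha}2}.$$
That is, $\mu(\alpha+\beta)<\mu(\alpha)$.
\end{proof}

\subsection{The Voronoi vertices}
A \emph{level} is the set of points of $L$ with a given real part. It carries $d$ horoballs.

\begin{proposition}\label{prop:orbit}
Up to translation by $L$, the Voronoi vertices are the following.
\begin{enumerate}[\upshape(i)]
\item The points $(\frac{\alpha+\beta}2,\tau(\alpha,\beta))$, where $(\alpha,\beta)$ is admissible, $\tau(\alpha,\beta)<1$, and the pair is not final if $d=1$. The dual cell is the tetrahedron $\exp\{0,\alpha,\beta,\alpha+\beta\}$.
\item If $d\geq2$, the point of the axis halfway between two consecutive levels. The dual cell is the antiprism spanned by these levels.
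\end{enumerate}
\end{proposition}

\begin{proof}
At a point of the axis, the nearest horoballs form one level or two consecutive levels. With (\ref{eq:notreal}), this gives (ii). Now let $\tau>0$, suppose that $(x,\tau)$ has at least four nearest horoballs, and let $\kappa$ be the minimum of $f_\tau$ on $L-x$. Let $z(\nu)$, for $\nu\in\ZZ$, be the real parts of the levels of $L-x$, numbered so that $z(0)\leq0<z(1)=z(0)+\ell$.

{\bf Bands.} We first rule out $\kappa>1+\tau$. Suppose $d=1$. The $\nu$--th level is then $z(\nu)+\ii\theta(\nu)$ modulo $2\pi\ii$, with $\theta(\nu)=\theta(0)+\nu\phi$. Let $F(\nu)$ be the value of $f_\tau$ there. The inequality $F(\nu)>1+\tau$ reads $\sinh\frac{|z(\nu)|}2>\sqrt\tau\,|\cos\frac{\theta(\nu)}2|$. Adding the cases $\nu=0,1$ gives $\sinh\frac\ell2>\sqrt\tau\,|\sin\frac\phi2|$, that is, $\cosh\ell-1>\tau(1-\cos\phi)$. The second difference of $F$ is
$$2(\cosh\ell-1)\cosh z(\nu)+2\tau(1-\cos\phi)\cos\theta(\nu)>0.$$
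So $F$ has at most two minimizers, a contradiction.

Suppose $d\geq2$. Each level has a point with $\cos\theta\geq0$, so $\kappa\leq\cosh z(\nu)$ for all $\nu$. In particular $\cosh\ell-1>\tau$. On a level $\nu\geq2$ we have
$$f_\tau\geq\cosh(z(1)+\ell)-\tau\geq\cosh z(1)+\cosh\ell-1-\tau>\kappa,$$
and similarly for $\nu\leq-1$. So levels $0$ and $1$ each carry two nearest horoballs, necessarily at $\theta=\pm\pi/d$. This contradicts (\ref{eq:notreal}).

{\bf Ovals.} Thus a strictly convex oval has at least four points of $L-x$ on its boundary and none inside. These points span a lattice polygon containing no other lattice point, so they are the four vertices of a fundamental parallelogram. Orient its sides so that $\theta_\alpha,\theta_\beta\geq0$; then $\theta_\alpha+\theta_\beta\leq2\pi$. Apply (\ref{eq:par}). If $z_\alpha=0$, then $\alpha=m$, and either $d=1$ or $\theta_\beta=0$. The first case gives fewer than four horoballs, and the second contradicts (\ref{eq:notreal}). Likewise $z_\beta\neq0$. So (\ref{eq:par}) shows that the pair is admissible in some order, with $\tau=\tau(\alpha,\beta)$. It is not final if $d=1$, since $0$ and $\alpha+\beta$ would give the same horoball. Hence $(x,\tau)$ is as in (i).

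{\bf Existence.} Conversely, take a pair as in (i) and let $\tau=\tau(\alpha,\beta)$. Assume $p\leq q$ and use the notation of Lemma \ref{lem:mono}; note that $\varepsilon>0$. By (\ref{eq:par}), $f_\tau$ takes the same value $\kappa=\cosh\frac{A-B}2+\tau\cos\frac\varepsilon2$ at the four points $\frac12(\pm\alpha\pm\beta)$. We claim that $\kappa<1+\tau$, that is,
$$\tau\sin^2\tfrac\varepsilon4>\sinh^2\tfrac{A-B}4.$$
This is clear if $p=q$. Otherwise $\tau>\mu(\alpha+\beta)B/\theta_\beta$ by Lemma \ref{lem:mono}. We have $\sin^2\frac t2\geq\frac t4\sin t$ and $\sinh^2\frac t2\leq\frac t4\sinh t$, on $(0,\pi)$ and $(0,\infty)$ respectively. With (\ref{eq:eps}), these give
$$\tau\sin^2\tfrac\varepsilon4>\frac{\varepsilon B}{8\theta_\beta}\sinh\tfrac{A-B}2\geq\tfrac{A-B}8\sinh\tfrac{A-B}2\geq\sinh^2\tfrac{A-B}4 .$$
By Lemma \ref{lem:oval}, the point in (i) has exactly the four stated nearest horoballs. We showed above that points off the axis with four nearest horoballs are isolated, so it is a vertex.
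\end{proof}

The tetrahedra of a pair and of its successor share the two triangles with sides $\alpha,\beta,\alpha+\beta$. If $d=1$, these two faces of the last tetrahedron are translates of each other modulo $2\pi\ii$, so they are glued together. This is the layered solid torus.

\section{Canonical decomposition of an arbitrary Dehn filling}\label{sec:filling}

We now prove Theorems \ref{thm:main} and \ref{thm:farey}. Write $M=\HH^3/\Gamma$, and let $\mathcal H$ be the set of horoballs above $H_1,\dots,H_{k-1}$. Scale so that those centered on $P$ have diameter $1$. Fix $\delta_*<1$ strictly larger than some bound for the diameters of all the others.

\subsection{A small cusp}\label{sec:small}
This step follows \cite{GS}; see also \cite{FHH}. Let $\Sigma$ be the Voronoi complex of $\mathcal H$ alone. By (\ref{eq:dist}), when $t$ is large the horoballs of $\mathcal H$ nearest to $(w,t)$ are those centered at the points of $P$ nearest to $w$. So, high in the cusp $c_k$, the complex $\Sigma$ is the product of the planar Voronoi diagram of $P$ with a ray. Take $H_k$ so small that all points at least as close to $H_k$ as to the other $H_i$ lie in the interior of this product region. Then $\D$ consists of the cells dual to $\Sigma$, which make up $\D^\circ$, and of the cones from $c_k$ over the Delaunay cells of $P$. We impose one more smallness condition in Lemma \ref{lem:gap}.

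\subsection{The deformation}
We use Thurston's Dehn surgery theorem in the following form \cite{Th,NZ,BP}. There is a holomorphic family of representations $\hol_u$ of $\Gamma$, with $\hol_0$ the identity, in which the cusps $c_1,\dots,c_{k-1}$ stay parabolic. An element $\lambda\in\Lambda$ acts by
$$w\mapsto e^{h(\lambda)}w+\frac{e^{h(\lambda)}-1}u,\qquad h(\lambda)=u\lambda+O(u^2),$$
where $h$ is additive in $\lambda$ and holomorphic in $u$. For long $s$ there is $u=u(s)\sim2\pi\ii/s$ such that $h(s)=2\pi\ii$ and $\Gamma_s=\hol_u(\Gamma)$ is the group of $M_s$. As $s\to\infty$, the groups $\Gamma_s$ converge geometrically to $\Gamma$.

Each $\p\in\mathcal H$ deforms equivariantly to a horoball $\p(u)$, whose size is fixed by the volume of its cusp. Its center $w_\p(u)$ is holomorphic in $u$, and its diameter $\delta_\p(u)$ is real--analytic.

The core of $M_s$ has length $\ell=\area(\CC/L)/2\pi$, which is real--analytic in $u$. A tube of radius $R$ around it has volume $\pi\ell\sinh^2R$. Fix $\lambda\neq0$ in $\Lambda$, and write $h(\lambda)=z+\ii\theta$. The isometry $\hol_u(\lambda)$ moves a point at distance $R$ from its axis by a distance $D$, where $\cosh D=\cosh z+\sinh^2R\,(\cosh z-\cos\theta)$. So the lift $\widetilde U$ of $U_s$ around this axis is defined by
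\begin{equation}\label{eq:tube}
\pi\ell\,(\cosh D-\cosh z)\leq\vol(H_k)\,(\cosh z-\cos\theta).
\end{equation}
As $s\to\infty$, this region converges smoothly on compact sets to the lift of $H_k$ at infinity, and
\begin{equation}\label{eq:taus}
1-\tau_s\sim\frac{|u|^2\area(\CC/\Lambda)}{4\vol(H_k)}.
\end{equation}
By geometric convergence, $U_s$ and the cusp neighborhoods of $M_s$ are embedded and disjoint, and their complement converges to $M\smallsetminus\bigcup_iH_i$.

\begin{lemma}\label{lem:finite}
For each compact set of $\HH^3$ there is a finite set $F\subset\mathcal H$ such that, for long $s$, every horoball of $M_s$ meeting the compact set is $\p(u)$ for some $\p\in F$. Similarly, the lifts of $U_s$ that meet it have the form $\hol_u(g)\widetilde U$, with $g$ in a fixed finite set.
\end{lemma}

\begin{proof}
Enlarge the compact set to a ball containing a point outside all lifts of the $H_i$. A horoball of $M_s$ that meets the ball then meets it along its boundary. The cusp tori have bounded diameter, so this horoball is $\gamma_s\p(u)$, where $\p$ is one of $k-1$ fixed horoballs and $\gamma_s\in\Gamma_s$ is bounded. Any sequence of such $\gamma_s$ has a subsequence converging to some $g\in\Gamma$. Then $\gamma_s^{-1}\hol_u(g)\to1$. The injectivity radius at a basepoint is bounded below, so $\gamma_s=\hol_u(g)$ eventually. This proves the first statement, and the same argument applies to tubes.
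\end{proof}

\subsection{The outer cells}
We prove Theorem \ref{thm:main}(1). Fix a closed ball $\Omega\subset\HH^3$ whose interior projects onto a neighborhood of the closure of $M\smallsetminus\bigcup_iH_i$. The Voronoi complex of $M_s$ avoids the cusp neighborhoods. So, for long $s$, each of its points outside $U_s$ has a lift in $\Omega$. By Lemma \ref{lem:finite}, the horoballs nearest to points of $\Omega$ come from a fixed finite set $F\subset\mathcal H$.

Suppose that $S\subset F$ gives the nearest horoballs at a point of $\Omega$ for infinitely many $s$. At an accumulation point, all members of $S$ are nearest in $\mathcal H$. Hence they are vertices of one cell of $\D^\circ$. As $F$ is finite, this proves the first assertion. A tetrahedron of $\D^\circ$ is dual to a vertex of $\Sigma$ outside $H_k$, at which exactly four horoballs are nearest and three bisecting planes meet transversely. Such a vertex survives small perturbations.

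Given $S\subset F$, consider the condition that $S$ span a $3$--cell whose dual vertex lies in $\Omega$ and outside the lifts of $U_s$. By (\ref{eq:dist}), (\ref{eq:tube}) and Lemma \ref{lem:finite}, it is a semialgebraic condition on finitely many real--analytic functions of $u$. So is the condition that a given subset of $S$ span a face. By the Tarski--Seidenberg theorem, these conditions are decided by the signs of finitely many real--analytic functions.

Each of these functions that is not identically zero has a lowest homogeneous term, which vanishes on finitely many lines through $0$. On a closed sector meeting these lines only at $0$, its sign is constant for small $u\neq0$. Since $u\sim2\pi\ii/s$, the last assertion follows.

\subsection{The inner cells}
In the coordinate $1+uw$, the element $\hol_u(\lambda)$ is multiplication by $e^{h(\lambda)}$, so Section \ref{sec:ovals} applies. Choose horoballs $\p_1,\dots,\p_n$ representing $P/\Lambda$, and put
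\begin{equation}\label{eq:data}
y_j(u)=\log\bigl(1+u\,w_{\p_j}(u)\bigr),\qquad \rho_j(u)=\frac{|1+u\,w_{\p_j}(u)|}{\delta_{\p_j}(u)}.
\end{equation}
The horoballs coming from $P$ are centered at $\exp Y$. After multiplying all weights by $|u|$, their weights are the $\rho_j(u)$, which tend to $1$.

Let $C_0$ be twice the covering radius of $\Lambda$. For long $s$, every point of $\CC$ is within $C_0|u|$ of each coset of $L$. So, for all $x$ and $\tau$, each coset contains a point $y$ with
\begin{equation}\label{eq:cover}
f_\tau(y-x)\leq1-\tau+C_0^2|u|^2 .
\end{equation}

\begin{lemma}\label{lem:gap}
If $H_k$ is small enough and $s$ is long, the horoballs nearest to any point of $\widetilde U$ are centered on $\exp Y$.
\end{lemma}

\begin{proof}
Take a horoball of $M_s$ that is not centered on $\exp Y$. Translate it by $L$ so that its center $e^y$ has $|y|\leq C_0|u|$. In the coordinate $w$, its center is then bounded. If its diameter were at least $\delta_*$, it would meet a fixed compact set, and Lemma \ref{lem:finite} would show that it comes from $P$. So its diameter is less than $\delta_*$, and its weight is at least $1/\delta_*-o(1)$.

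We always have $f_\tau\geq1-\tau$. By (\ref{eq:cover}), this horoball is therefore not nearest to any $(x,\tau)$ with $\tau\leq\tau_s$, provided that
$$\limsup_{s\to\infty}\frac{C_0^2|u|^2}{1-\tau_s}<\frac1{\delta_*}-1.$$
By (\ref{eq:taus}), this holds when $\vol(H_k)$ is small.
\end{proof}

The stabilizer of $\widetilde U$ in $\Gamma_s$ is $\hol_u(\Lambda)$. So Lemma \ref{lem:gap} and (\ref{eq:cost}) prove Theorem \ref{thm:main}(2).

We turn to (3). For long $s$, the vectors $h(e_0),h(e_1)$ span an acute sector containing $2\pi\ii$. Hence $\theta_0,\theta_1>0$. The real parts of the $h(e_i)$ alternate in sign, and
$$z_{i-1}=a_iz_i+z_{i+1},\qquad \theta_{i+1}=a_i\theta_i+\theta_{i-1},\qquad z_{r+1}=0,\qquad\theta_{r+1}=2\pi.$$
Let $1\leq i\leq r$. The parallelogram spanned by $h(e_i),h(e_{i+1})$ is a fundamental domain for $L$, and a translate of it lies in $\{|z|\leq z_i,\ |\theta|\leq\theta_{i+1}\}$. A point $y\in Y(x,\tau)$ minimizes $f_\tau(\cdot-x)$ on its own coset. Writing $y-x\equiv z+\ii\theta$ modulo $2\pi\ii$, with $|\theta|\leq\pi$, we get
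\begin{equation}\label{eq:window}
\frac{z^2}2+\frac{2\tau\theta^2}{\pi^2}\ \leq\ f_\tau(y-x)-1+\tau\ \leq\ z_i^2+\frac{\tau\theta_{i+1}^2}2 .
\end{equation}
Suppose that $t_i\leq\tau<t_{i-1}$.
\begin{itemize}
\item If $i<r$, then $z_i^2\leq\tau\theta_{i+1}^2$, so (\ref{eq:window}) gives $|\theta|\leq3\theta_{i+1}$. If $i=r$, this bound is trivial.
\item If $i>1$, then $\tau\theta_i^2\leq z_{i-1}^2$, so (\ref{eq:window}) with index $i-1$ gives $|z|\leq2z_{i-1}$.
\item If $i=1$, then (\ref{eq:cover}) gives $|z|\leq2C_0|u|$. Also $\area(\CC/L)\leq z_0(\theta_0+\theta_1)$, so $|u|=O(z_0)$. Hence $|z|\leq Kz_0$, where $K\geq3$ depends only on the shape of $\Lambda$.
\end{itemize}
This proves that $Y(x,\tau)\subset x+R_i$ modulo $2\pi\ii$.

It follows that each cell of the $i$--th block has a translate with $y_j\in Y(x,\tau)$ and $x\in y_j+R_i$, for some $j$. For all $x\in y_j+R_i$, the minimum defining $Y(x,\tau)$ can be computed in
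$$W_{ij}=Y\cap(y_j+2R_i).$$
To count these points, consider a nonzero vector $bh(e_i)+b'h(e_{i+1})$ of $L$. If $b\neq0$ and $bb'\leq0$, it has $|z|\geq z_i$. Otherwise it has $|\theta|\geq\theta_{i+1}$. So a half--open $z_i\times\theta_{i+1}$ rectangle contains at most one point of each coset. Since $z_{i-1}\leq2a_iz_i$,
$$|W_{ij}|\leq n(8Ka_i+1)(4K+1)\leq45K^2na_i .$$
This completes the proof of (3).

\subsection{Counting edges}
Let $E$ be the number of edges of $\D_s$, that is, of Voronoi faces. By Lemma \ref{lem:finite}, only boundedly many faces meet the complement of the interior of $U_s$. So, up to a bounded error, $E$ is the number of faces meeting $\widetilde U$, modulo $L$. Each of these is dual to a translate of an edge from some $y_j$ to a point of some $W_{ij}$. Hence $E\leq45K^2n^2N+O(1)$. Since $N\to\infty$ with $s$, the upper bound in (4) follows.

For the lower bound we use \cite[Theorem 1.1]{LP}: \emph{there is a universal $c_0>0$ such that every triangulation of the lens space $L(q,p)$, where $0<p<q$ and $q/p=[a_1,\dots,a_r]$, has at least $c_0(a_1+\dots+a_r)$ tetrahedra.} Here a triangulation is any affine face pairing of tetrahedra that yields the manifold.

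The torus $\partial U_s$ converges smoothly to $\partial H_k$, which lies in the product region of Section \ref{sec:small}. Near $\partial U_s$, the Voronoi complex consists of pieces of boundedly many planes and lines, all close to vertical ones. So it meets $\partial U_s$ transversely, in a graph with boundedly many edges. Outside small disks around the vertices of the planar Voronoi diagram of $P$, this graph is a small perturbation of that diagram. Only finitely many graphs therefore occur, up to isotopy of the cusp torus. Extend each of them to a triangulation of the torus. For each such triangulation and each possible $e_0$, fix a triangulated solid torus with that boundary and with meridian $e_0$.

The tube $\widetilde U$ is convex, so the Voronoi complex cuts it into convex pieces with convex faces. These pieces form $n$ orbits. Triangulate $U_s$ by coning each Voronoi face, and then each piece, from an interior point. By Euler's formula, a piece with $\phi$ Voronoi faces has at most $3\phi+O(1)$ edges, so it contributes at most $6\phi+O(1)$ tetrahedra. The sum of the $\phi$ is $2E+O(1)$. Attaching the fixed solid torus gives a triangulation of $L(q,p)$ with at most $12E+O(1)$ tetrahedra. Hence $E\geq c_0N/13$ for long $s$. Theorem \ref{thm:main} is proved.

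\subsection{When the continued fraction suffices}\label{sec:sym}
Let $\sigma$ be an isometry of $M$ that preserves $H_1\cup\dots\cup H_{k-1}$ and lifts to $w\mapsto\pm w+b$. It preserves every slope, so it extends to $M_s$. By Mostow--Prasad rigidity, the extension is homotopic to an isometry. A lift of this isometry preserves the axis and carries $\p(u)$ to $(\sigma\p)(u)$ for all $\p\in\mathcal H$. In particular, \emph{these two horoballs have equal weights}.

If the sign is $+$, the lift commutes with $\hol_u(\Lambda)$, so it acts on $Y$ by a translation $T$. By (\ref{eq:data}), we may take $T=ub+O(u^2)$. Now $nb\in\Lambda$, and $nT-h(nb)$ is a small element of $2\pi\ii\ZZ$. So $T=h(nb)/n$.

\begin{proof}[Proof of Theorem \ref{thm:farey}]
Extend $h$ linearly to $\Lambda'$. By the above, all weights are equal and $Y$ is a coset of $L'=h(\Lambda')$, in which $h(s')=2\pi\ii/d$ is primitive. By Theorem \ref{thm:main}(2) and Proposition \ref{prop:orbit}, it remains to decide which admissible pairs of $L'$ have $\tau(\alpha,\beta)\leq\tau_s$.

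Let $e_0',e_1'$ be the sides of the Delaunay corner of $\Lambda'$ containing $s'$, and let $\psi<\pi/2$ be its angle. Their images under $h$ form an admissible pair $(\alpha,\beta)$. If these vectors make angles $\psi_0,\psi_1$ with $\ii$, then $\psi_0+\psi_1=\psi+o(1)$ and
$$\tau(\alpha,\beta)=(1+o(1))\tan\psi_0\tan\psi_1\leq\tan^2(\psi/2)+o(1).$$
Since $\tau_s\to1$, this pair gives inner cells. By Lemma \ref{lem:mono}, so do all the later pairs allowed by Proposition \ref{prop:orbit}.

An admissible pair at an obtuse angle has $\tau(\alpha,\beta)\geq|z_\alpha z_\beta|/\theta_\alpha\theta_\beta>1$, so neither it nor any earlier pair contributes. The predecessor of our pair, if there is one, comes from $\{e'_0-e'_1,e'_1\}$ or $\{e'_0,e'_1-e'_0\}$. Its angle in $\Lambda'$ is the supplement of an angle of the Delaunay triangle. It is therefore obtuse, unless $\Lambda'$ is rectangular and the pair spans the rectangle. In that case the pair before it is obtuse.

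Finally, $L$ has index $n$ in $L'$. So modulo $L$ there are $n$ parallelograms for each pair, and $n/d$ levels.
\end{proof}

\begin{remark}\label{rem:gap}
The layered solid torus also appears when the filling breaks the tie between the shortest paths. Suppose that $\rho_j(u)\geq(1+\gamma|s|^{-2})\rho_1(u)$ for all $j\geq2$, where $0<\gamma<1/2$. For $i\geq2$ and $\tau<t_{i-1}$, the minimum of $f_\tau(\cdot-x)$ on $y_1+L$ is at most $1-\tau+\frac32z_{i-1}^2$, by (\ref{eq:window}). So the $i$--th block involves only this coset once $t_{i-1}\leq\frac12$ and $3z_{i-1}^2<\gamma|s|^{-2}$. Now $z_{i+2}<z_i/2$, while $z_0$ and $\theta_0+\theta_1$ are comparable to $1/|s|$. Hence all blocks after the first $O(\log(1/\gamma))$ consist exactly of the tetrahedra of Proposition \ref{prop:orbit}.
\end{remark}

\subsection{Several filled cusps}
Suppose that $c_l,\dots,c_k$ are all filled, where $l\geq2$, and that $H_l,\dots,H_k$ are small. Let $\mathcal H$ consist of the horoballs above $H_1,\dots,H_{l-1}$. The parameter is now a vector $u=(u_l,\dots,u_k)$, and at the cusp $c_\nu$ one has $h(\lambda)=u_\nu(\lambda+O(|u|))$; see \cite{NZ}. The estimates in each tube used only that $h/u_\nu$ tends to the identity and that the horoballs converge. So the proofs apply to each tube separately, once all the slopes are long.

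Thus Theorem \ref{thm:main}(2--3) holds in each tube, with functions $y_j,\rho_j$ of several variables. Part (1) holds without its last sentence, and (4) holds with the bounds summed over the filled cusps. Theorem \ref{thm:farey} holds at each filled cusp with $n=1$.

\section{Two examples}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}.

\subsection{Many exceptional slopes}
Let $\omega=\frac{1+\sqrt{-7}}2$ and $\mathcal O=\ZZ[\omega]$, so that $\omega\bar\omega=2$ and $\omega^2=\omega-2$. Let $\Gamma\subset PSL_2(\mathcal O)$ be the image of the group of matrices congruent to the identity modulo $\omega$. Their traces are congruent to $2$ in $\mathcal O/\omega^2\simeq\ZZ/4$, so $\Gamma$ is torsion--free. The ring $\mathcal O$ is principal, so $M=\HH^3/\Gamma$ has three cusps, one for each point of $\mathbb P^1(\mathcal O/\omega)$. Let $c_1,c_2,c_3$ be the cusps of $0,1,\infty$. Then $\Lambda=\omega\mathcal O=\ZZ\omega+2\ZZ$.

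Let $\eta\geq0$. At a reduced fraction $\alpha/\gamma$, place a horoball of diameter $|\gamma|^{-2}$ if it lies above $c_1$, and of diameter $|\gamma|^{-2}/(1+\eta)$ if it lies above $c_2$. (Shrinking them all by a common factor makes them disjoint and changes nothing else.) If $\eta=0$, then $P=\mathcal O$. If $\eta>0$, then $P=\Lambda$, so (II) holds.

\begin{claim}\label{claim:generic}
For all small $\eta>0$, the decomposition $\D$ is one and the same triangulation. In particular \emph{(I)} holds.
\end{claim}

\begin{proof}
First let $\eta=0$. The group $G\subset PGL_2(\mathcal O)$ of matrices that are upper triangular modulo $\omega$ contains $\Gamma$ as a normal subgroup of finite index, and preserves $\mathcal H$. By (\ref{eq:dist}), the horoballs nearest to $(w,t)$ minimize $|\alpha-\gamma w|^2+|\gamma|^2t^2$.

Take $t^2=3/7$, and let $w=\frac12+\frac{3\ii}{2\sqrt7}$ be the circumcenter of the triangle $0,1,\omega$, whose squared circumradius is $4/7$. The quantity above equals $1$ at $0$, $1$, $\omega$ and $\omega/2=1/\bar\omega$. It is larger for all other members of $\mathcal H$. Indeed, a value at most $1$ forces $\gamma=1$ or $\bar\omega$ up to sign. For $\gamma=1$ we get the three vertices of the triangle, and for $\gamma=\bar\omega$ the condition $|\alpha-\bar\omega w|^2\leq1/7$ has at most one solution. So $T=(0,1,\omega,\omega/2)$ is a cell of $\D$.

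Across its face $(0,\omega,\omega/2)$ lies its image under $w\mapsto\omega-w$. Across $(0,1,\omega)$ lies the cone $(\infty,0,1,\omega)$. The involution $w\mapsto(1-\bar\omega w)/(\omega w+\bar\omega)$ belongs to $G$, preserves $T$, and exchanges these two faces with the other two. All Delaunay triangles of $\mathcal O$ are $G$--equivalent. Hence $\D$ consists of the $G$--translates of $T$ and of the cone.

For small $\eta>0$ the translates of $T$ persist. We show that the rest of $M$ is filled by the five tetrahedra
$$(1,1+\omega,2,\omega),\quad(0,1,2,\omega),\quad(0,1,2,2-\omega),\quad(\infty,0,2,\omega),\quad(\infty,0,2,2-\omega).$$
Modulo $\Lambda$, their faces match in pairs, apart from the four Delaunay triangles of $\mathcal O$. So it suffices to check that they are cells. The last two are, by Section \ref{sec:small}.

For the others put $\kappa=\eta t^2$. The horoballs nearest to $(w,t)$ minimize $(|w-w_\p|^2+t^2)/\delta_\p-t^2$. At a point $b\in\mathcal O$, this quantity is $|w-b|^2$ if $b\in\Lambda$, and $(1+\eta)|w-b|^2+\kappa$ otherwise. For the remaining horoballs it is at least $\kappa/\eta$. Consider the limit $\eta=0$. For $(w,\kappa)=(1+\frac\omega2,\frac12)$, the minimum is $1$, attained exactly at $1,1+\omega,2,\omega$. For $(w,\kappa)=(1+\frac{\ii}{\sqrt7},1)$, it is $\frac87$, attained exactly at $0,1,2,\omega$. In both cases the three equations in $(w,\kappa)$ are affine and independent, so the solutions persist for small $\eta$. The symmetry $w\mapsto2-w$ gives the third tetrahedron.
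\end{proof}

Consider the slopes $s_j=\omega+2j$. For small $\eta>0$ we have $N=j$, so the triangulation predicted by \cite{GS} has $j+O(1)$ tetrahedra, uniformly in $\eta$.

For $\eta=0$, the translation $w\mapsto w+1$ lets us apply Theorem \ref{thm:farey}, with $\Lambda'=\mathcal O$, $n=2$ and $d=1$. The Farey path now crosses $2j$ edges. So $\D_{s_j}$ has $4j-2$ inner tetrahedra for all large $j$. For fixed $j$, these persist when $\eta$ is increased slightly. Thus any finite set of large indices $j$ gives exceptional slopes for all sufficiently small $\eta>0$. This proves Theorem \ref{thm:examples}(a).

\subsection{An irrational growth rate}
Let $Q$ be the right--angled ideal pentagonal antiprism \cite[Section 6.8]{Th}, and let $W$ be its reflection group. Color the faces of $Q$ in checkerboard fashion. Send the reflections of each color to one generator of $(\ZZ/2)^2$, and let $\Gamma$ be the kernel. The edge groups inject and the vertex groups surject. So $M=\HH^3/\Gamma$ is an orientable manifold with ten cusps, one for each vertex of $Q$.

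Put the vertex for $c_{10}$ at infinity, so that $Q$ lies above a rectangle $[0,1]\times[0,b]$, with a pentagon above the side $[0,1]$. This pentagon is regular, so its finite vertices are
$$0,\quad\xi,\quad1-\xi,\quad1,\qquad\text{where }\xi=\tfrac{3-\sqrt5}2 .$$
Let $c_1,c_2$ be the cusps of $\xi,1-\xi$. Give them equal volumes, and give $c_3,\dots,c_9$ a common, much smaller volume. The lattice $\Lambda$ has the basis $e=2$, $e'=2b\ii$.

A point of the rectangle that is not a vertex of $Q$ lies strictly under a hemispherical face. Reflection in that face enlarges any horoball centered there. So the largest horoballs are the images of those at $\xi$ and $1-\xi$ under the stabilizer of $\infty$ in $W$. That is,
$$P=\{\pm\xi\}+\ZZ+\ZZ e',$$
with $\pm\xi+\Lambda$ above $c_1$ and $1\pm\xi+\Lambda$ above $c_2$. The map $w\mapsto-w$ lies in $W$. The map $w\mapsto w+1$ is a reflection in $W$ composed with a color--preserving symmetry of $Q$. Both induce isometries of $M$, and together they permute $P/\Lambda$ transitively. By Section \ref{sec:sym}, all four weights are equal for every long slope.

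Let $s=e+je'$. The set $Y$ lies on lines parallel to $h(e')$, which we call \emph{rows}; along each row its points are spaced by $h(e')$. Use the coordinates $(Z,\theta)$, where $Z=z/\operatorname{Re}h(e)$. Note that $|\operatorname{Re}h(e)|\sim2|u|$. As $j\to\infty$, we have $h(e)\to(1,0)$ and $jh(e')\to(-1,2\pi)$. So the rows converge to the lines
$$Z+\frac\theta{2\pi}\in\Bigl\{\pm\frac\xi2\Bigr\}+\frac12\ZZ,$$
and the points of $Y$ become dense on them. Up to an increasing affine change, and on bounded sets, $f_\tau$ becomes
$$(1+o(1))Z^2+\kappa(1-\cos\theta),\qquad\kappa=2\tau/(\operatorname{Re}h(e))^2 .$$

All but boundedly many edges of $\D_s$ are given by pairs $y,y'\in Y(x,\tau)$ with $\tau\leq\tau_s$. Choose the representatives whose imaginary parts are within $\pi$ of $\theta_x$. By (\ref{eq:cover}), the vector $y'-y=(Z,\theta)$ is then bounded. Fix $\delta>0$. Modulo $L$, only $O(\delta j)$ such pairs have $|Z|<\delta$ or $|\theta|<\delta$.

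\begin{claim}\label{claim:rows}
For large $j$, a pair with $|Z|,|\theta|\geq\delta$ arises in this way if and only if $y,y'$ lie on consecutive rows and $Z\theta>0$.
\end{claim}

\begin{proof}
In each direction it suffices to treat a convergent sequence of pairs, with $j\to\infty$.

Suppose that the pairs arise in this way, and move $x$ to the origin. There are points of $Y$ with $Z=O(1)$ and $\theta=O(1/j)$. So $\kappa\to\infty$ would force the $\theta$--coordinates of $y$ and $y'$ to tend to $0$. There are also points with $Z=O(1/j)$ and $|\theta|\leq\pi$. So $\kappa\to0$ would force their $Z$--coordinates to tend to $0$. We may therefore assume that $\kappa$ has a limit in $(0,\infty)$.

The limits of $y,y'$ lie on the boundary of an open set $\{Z^2+\kappa(1-\cos\theta)<\kappa'\}$ that misses all the limiting rows. This set cannot contain the line $Z=0$, so $\kappa'\leq2\kappa$. Its central component is then strictly convex, because $\sqrt{a+\cos\theta}$ is strictly concave for $|a|\leq1$. It lies between two consecutive rows, and must touch them at the limits of $y$ and $y'$. These two points are opposite. The rows have negative slope and the component is symmetric in both axes, so $Z\theta>0$.

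Conversely, take pairs on consecutive rows, converging to $(Z,\theta)$ with $Z,\theta>0$. Then $Z+\theta/2\pi<1$. Consider the parallelogram with vertices $y,y',y+h(e'),y'+h(e')$, and define $\tau$ by (\ref{eq:par}). Then $\tau\to0$ and $\kappa\to Z/(2\pi\sin\frac\theta2)$. The limiting level curve through the vertices, centered at their midpoint, is therefore tangent to the two rows. Its level satisfies $\kappa'<2\kappa$, since this inequality amounts to $\frac{\pi Z}2<\cot\frac\theta4$, and $\frac{\pi Z}2<\frac\pi2-\frac\theta4\leq\cot\frac\theta4$.

So, for large $j$, the parallelogram is inscribed in a strictly convex oval. This oval meets the two rows only along the sides of the parallelogram, and it misses the other rows. Hence exactly these four horoballs are nearest to the corresponding point of $\widetilde U$. By Lemma \ref{lem:oval}, no nearby point has the same nearest horoballs. They therefore span an inner tetrahedron, which has $yy'$ as an edge.
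\end{proof}

Suppose that two consecutive limiting rows differ by $\gamma$ in the value of $Z+\theta/2\pi$. By Claim \ref{claim:rows}, they are joined by $\gamma j+O(\delta j)$ edges modulo $L$. There are two orbits of consecutive rows with one row above $c_1$ and the other above $c_2$, and both have $\gamma=(1-2\xi)/2$. Letting $\delta\to0$, we find $(1-2\xi)j+o(j)$ edges from $c_1$ to $c_2$. Since $1-2\xi=\sqrt5-2$, Theorem \ref{thm:examples}(b) is proved.

\end{document}
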